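# RIDGECAST: Forecasting Learning Curves up to $n\log n$ Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Before collecting more data, one would like to know how much it will help. Cross-validation estimates the risk at the current sample size, while existing forecasts for larger samples assume a parametric learning curve or Gaussian-like features. We determine how far the learning curve of kernel ridge regression can be extrapolated without such assumptions. The kernel is any bounded kernel, the model may be misspecified, and only weak moment conditions are imposed. With the penalty on the total squared error held fixed, the risk at sample size $m$ can be estimated consistently from $n$ observations if and only if $m=o(n\log n)$. Our estimator, RIDGECAST, uses heavily regularized ridge fits to form a linear system of estimating equations. The method also forecasts gradient flow. It further shows that the best risk over a Hilbert ball of radius $B$ is estimable exactly when $B^2=o(n\log n)$.

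## 1 INTRODUCTION

A learning curve records the risk of a procedure as a function of its sample size. Extrapolating it from a pilot sample is an old problem (Cortes et al., 1994), and it underlies the empirical study of scaling laws (Hestness et al., 2017). The usual method fits a power law, although learning curves have no universal shape (Viering and Loog, 2023). This leaves a basic question. Without a model for its shape, can a learning curve be extrapolated at all, and how far?

Even for ridge regression, existing theory answers other questions. Cross-validation and its relatives estimate the risk at the present sample size (Patil et al., 2021; Tan and Bellec, 2026). Formulas for the whole curve take the population spectrum as input, and are approximations or require concentrated features (Sollich, 1999; Cheng and Montanari, 2024). Wei et al. (2022) estimate scaling exponents from data, assuming power laws. Kong and Valiant (2018) estimate the endpoint of the curve, the risk of the best linear predictor. They assume a fourth-moment equivalence for all linear forms, and their guarantees depend on the dimension and on eigenvalue bounds.

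The sharpest precedent concerns unseen species. Good and Toulmin (1956) showed how to predict the number of new species when a sample is doubled. Orlitsky et al. (2016) proved that the limit of such prediction is $n\log n$ observations; see also Valiant and Valiant (2016) and Wu and Yang (2019). Species sampling corresponds to the kernel $1\{u=u'\}$. There all sample covariances are diagonal, and the problem splits into one-dimensional problems. For general kernels there is no such splitting, and to our knowledge even extrapolation to $2n$ was not known to be possible. We formulate the question in minimax terms and show that the horizon over all bounded kernels is again $n\log n$.

Our starting point is an idea of Luo, Li and Sur (2025). For right-rotationally invariant designs, they show that the ridge training error at each penalty is asymptotically a known linear combination of two unknowns. They solve these equations over a grid of penalties and substitute the solution into a formula for the risk. We use the same scheme without invariance, at the price of about $\log n$ unknowns. A grid of large penalties imitates the lightly penalized estimator of interest. The risk of this imitation is almost a polynomial in the reciprocal sample size, and validation errors give linear equations for its coefficients.

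Several other ingredients are borrowed. Extrapolation in the reciprocal sample size is the generalized jackknife (Schucany et al., 1971; Jiao and Han, 2020), and Bach (2021) studies extrapolation in the ridge penalty. Polynomial approximation is central to Kong and Valiant (2018) and to Wu and Yang (2019), whose moment-matching construction gives our lower bound.

## 2 PRELIMINARIES AND SETUP

### 2.1 Learning curves

Let $(x,y),(x_1,y_1),(x_2,y_2),\dots$ be i.i.d., with $y$ real and $x$ in a separable real Hilbert space. Kernel regression is the case in which $x$ is a feature vector. Write
$$\Sigma=\mathbb E\,xx^\top,\qquad b=\mathbb E\,yx,\qquad \mathcal R(\beta)=\mathbb E\,(y-\langle x,\beta\rangle)^2 .$$
Let $\hat\Sigma_s,\hat b_s$ be the sample versions of $\Sigma,b$ from the first $s$ observations, with $\hat\Sigma_\infty=\Sigma$ and $\hat b_\infty=b$.

**Definition 1** (Learning curve). The ridge estimator and its learning curve are
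$$\hat\beta_{m,\lambda}=(\hat\Sigma_m+\lambda)^{-1}\hat b_m,\qquad R(m,\lambda)=\mathbb E\,\mathcal R(\hat\beta_{m,\lambda}).$$

The choice $\lambda=\ell/m$ minimizes $\sum_{i\le m}(y_i-\langle x_i,\beta\rangle)^2+\ell\|\beta\|^2$. For fixed $\ell$, this is Gaussian process regression with a fixed prior and noise level.

### 2.2 Problem Setup

We observe $n$ pairs and wish to estimate $R(m,\lambda)$ for $n\le m\le\infty$. Fix $\varepsilon\in(0,1)$ and assume the following.

- **A1.** $\|x\|\le1$ almost surely.
- **A2.** $\mathbb E\,y^8\le1$.
- **A3.** $\mathbb E\langle x,\hat\beta_{s,\nu}\rangle^4\le n^{1-\varepsilon}$ whenever $n/5\le s\le n$ and $\nu\ge(\log n)/n$.

Let $\mathcal P_n$ be the class of such laws. The minimax error is
$$\mathfrak M_n(m,\lambda)=\inf_{\hat R}\ \sup_{\mathcal P_n}\ \mathbb E\,|\hat R-R(m,\lambda)| .$$
A quantity is *estimable* if its minimax error over $\mathcal P_n$ tends to zero. Constants $c,C>0$ depend at most on $\varepsilon$, and $n$ always exceeds such a constant.

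*Remark 1.* A3 concerns only well-regularized fits at sample sizes we already have. Every law satisfying A1 and A2 satisfies A3 with $\varepsilon=0$, and over that class even $R(n,1/n)$ cannot be estimated. A3 holds for species sampling, and whenever $\mathbb E\langle x,v\rangle^4\le n^{1-2\varepsilon}(\mathbb E\langle x,v\rangle^2)^2$ for all $v$. Appendix B proves these statements.

## 3 FORECASTING THE LEARNING CURVE

Let $\hat R(m,\lambda)$ be the output of Algorithm 1 below.

**Theorem 1.** *Under A1–A3, for every $\lambda>0$,*
$$\mathbb E\sup_{n\le m\le\infty}\frac{|\hat R(m,\lambda)-R(m,\lambda)|}{(1+1/(m\lambda))^2}\le C\exp\big(-c\sqrt{n\lambda\log n}\big)+Cn^{-\varepsilon/8}.$$

**Theorem 2.** *Let $\lambda>0$, $n\le m\le\infty$ and $\Gamma=1+\sqrt{n\lambda\log n}+(n\log n)/m$. If $\Gamma\le c\log n$, then $\mathfrak M_n(m,\lambda)\ge e^{-C\Gamma}$.*

Together they give the main result immediately.

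**Corollary 1** (Forecast horizon).

*(a) Fix $\ell>0$ and let $n\le m_n<\infty$. Then $R(m_n,\ell/m_n)$ is estimable if and only if $m_n=o(n\log n)$.*

*(b) If $C\le n\lambda\log n\le c\log^2n$ and $m\ge\sqrt{(n\log n)/\lambda}$, then*
$$\mathfrak M_n(m,\lambda)=\exp\big(-\Theta(\sqrt{n\lambda\log n})\big).$$

### 3.1 A surrogate built from large penalties

Set
$$k=\lfloor(\varepsilon/120)\log n\rfloor,\qquad \theta=e^{-400/\varepsilon}/4,\qquad A=2\cdot10^4/\theta^2,\qquad a=A(\log n)/n .$$
Above the penalty $a/2$, the regularized sample covariance concentrates. The target penalty $\lambda$ may lie far below this level. We therefore replace $\hat\beta_{s,\lambda}$ by a combination
$$\tilde\beta_s=\sum_l\mu_l\,\hat\beta_{s,\nu_l},\qquad \nu_l\ge a/2, \tag{1}$$
whose weights and penalties are deterministic and do not depend on $s$. Write
$$M=1+\sum_l|\mu_l|,\qquad \rho(s)=\mathbb E\,\mathcal R(\tilde\beta_s).$$

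If $\lambda\ge a$, take $\tilde\beta_s=\hat\beta_{s,\lambda}$. Otherwise let $T_D$ denote the Chebyshev polynomial, and put
$$r=\frac\lambda a,\qquad D=\lceil\sqrt{2/r}\rceil,\qquad j=\lfloor k/D\rfloor,\qquad Q(w)=\frac{1-T_D(1-2w)}{2D^2w}.$$
For $l=1,\dots,k$, set $\kappa_l=1+l/k$ and
$$\nu_l=\frac{\lambda+\kappa_la}{1+\kappa_l},\qquad \mu_l=\frac{Q(-\kappa_l)^j}{1+\kappa_l}\prod_{l'\ne l}\frac{\kappa_{l'}}{\kappa_{l'}-\kappa_l}. \tag{2}$$

**Lemma 1.** *Assume A1 and A2, and let $\lambda<a$ and $j\ge4$. Then $M\le109^k$, and for every $m\le\infty$,*
$$\big(\mathbb E\langle x,\hat\beta_{m,\lambda}-\tilde\beta_m\rangle^2\big)^{1/2}\le C\Big(1+\frac1{m\lambda}\Big)j^22^{-j}.$$

### 3.2 Estimating equations

The next two lemmas apply to every combination of the form (1). For $s\le n/2$, let $\hat\rho(s)$ be the mean squared error of $\tilde\beta_s$ on the last $\lceil n/2\rceil$ observations.

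**Lemma 2.** *Under A1 and A2, there is a polynomial $\pi$ of degree at most $k$ such that $|\rho(s)-\pi(1/s)|\le CM^2/n$ for all $n/4\le s\le\infty$.*

**Lemma 3.** *Under A1–A3, $\mathbb E|\hat\rho(s)-\rho(s)|\le CM^2n^{-\varepsilon/4}$ for $n/4\le s\le n/2$.*

Each validation error thus supplies a linear equation $\hat\rho(s)\approx\pi(1/s)$ for the $k+1$ coefficients of $\pi$. The same coefficients determine $\rho(m)$ for every larger $m$.

> **Algorithm 1: RIDGECAST$(m,\lambda)$**
>
> **Input:** $n$ observations, a target size $m$ and a penalty $\lambda$.
>
> 1. Form the surrogate of Section 3.1. If $\lambda<a$ and $j<4$, return $0$.
> 2. For $i=0,\dots,k$, set $s_i=\lfloor n/2\rfloor-i\lfloor n/(5k)\rfloor$ and compute $\hat\rho(s_i)$.
> 3. Solve $\hat\pi(1/s_i)=\hat\rho(s_i)$, $0\le i\le k$, for a polynomial $\hat\pi$ of degree at most $k$.
> 4. Return $\hat R(m,\lambda)=\hat\pi(1/m)$.

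The algorithm uses $O(\log^2n)$ ridge fits and accesses the features only through their kernel matrix.

*Remark 2.* The horizon comes from two constraints. Concentration requires $a\asymp(\log n)/n$. The validation noise is polynomially small, so it tolerates amplification by $e^{O(k)}$ with $k\asymp\log n$. A surrogate with $k$ terms reaches penalties of order $a/k^2\asymp1/(n\log n)$.

## 4 OTHER FORECASTING TARGETS

Gradient flow on the empirical squared loss, started at zero, is $\beta_m(t)=\int_0^te^{-u\hat\Sigma_m}\hat b_m\,du$. Its risk can be forecast jointly in sample size and training time.

**Corollary 2.** *If $m_n\ge\max(n,t_n)$ and $0<t_n=o(n\log n)$, then $\mathbb E\,\mathcal R(\beta_{m_n}(t_n))$ is estimable.*

We also obtain a sharp, dimension-free form of the learnability problem of Kong and Valiant (2018). Let $\mathrm{OPT}(B)=\min_{\|\beta\|\le B}\mathcal R(\beta)$.

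**Corollary 3.** *For $B_n\ge1$, $\mathrm{OPT}(B_n)$ is estimable if and only if $B_n^2=o(n\log n)$.*

*Remark 3.* Finding a predictor that attains this risk requires $B_n^2=o(n)$. Indeed, take $x$ uniform on $d=\lfloor B^2\rfloor$ orthonormal vectors, labelled by independent signs. Then $\mathrm{OPT}(B)=0$, while every learner has average risk at least $(1-1/d)^n$. Estimating the best risk is therefore easier than attaining it by exactly a logarithmic factor.

## 5 DISCUSSION AND CONCLUSION

**Takeaways:** Under weak moment conditions, $n$ observations determine the ridge learning curve up to any sample size $o(n\log n)$, and in the worst case no further. No assumption on the dimension, the spectrum or the shape of the curve is needed. The lower bound uses only species sampling, so general kernels do not shorten the horizon.

**Limitations:** The guarantees are additive. They are informative while the curve still moves by a constant amount, as in high-dimensional problems, and they do not resolve a small power-law tail. The constants are far from practical, and we report no experiments. For fixed $m\lambda$ the horizon is sharp but the rate inside it is not determined: at $m=tn$, with $t$ a large constant, our bounds place the error between $n^{-C/t}$ and $C\exp(-c\sqrt{(\log n)/t})$. Other loss functions are not treated.

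# Appendix

## A Deferred Proofs

### A.1 Useful Results

Put
$$H=(\Sigma+a/2)^{-1},\qquad \tilde x=H^{1/2}x,\qquad \Delta_s=H^{1/2}(\hat\Sigma_s-\Sigma)H^{1/2},\qquad \bar y^2=\frac1s\sum_{i\le s}y_i^2 .$$
Then $\|\tilde x\|^2\le2/a\le n$, $\mathbb E\,\tilde x\tilde x^\top\preceq I$ and $\mathbb E\,\bar y^8\le1$. Cauchy–Schwarz gives
$$\|(\hat\Sigma_s+\nu)^{-1/2}\hat b_s\|\le\bar y,\qquad \|(\Sigma+\nu)^{-1/2}b\|\le1. \tag{3}$$

**Lemma 4.** *Let $s\ge n/5$ and $q=50\log n$. Then $(\mathbb E\|\Delta_s\|^q)^{1/q}\le\theta$. In particular, $\mathbb P(\|\Delta_s\|>1/2)\le n^{-50}$.*

*Proof.* We use the intrinsic Bernstein inequality (Tropp, 2015, Theorem 7.3.1). If $X_i$ are independent, centered and self-adjoint, $\|X_i\|\le L$ and $\sum\mathbb EX_i^2\preceq W$, then for $t\ge\|W\|^{1/2}+L/3$,
$$\mathbb P\Big(\Big\|\sum X_i\Big\|\ge t\Big)\le\frac{8\operatorname{tr}W}{\|W\|}\exp\Big(-\frac{t^2/2}{\|W\|+Lt/3}\Big).$$
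It extends to Hilbert space by compression to increasing finite-dimensional subspaces.

Take $X_i=(\tilde x_i\tilde x_i^\top-\Sigma H)/s$, $L=2/(as)$ and $W=L(\Sigma H+P)$, where $P$ is any rank-one projection. Then $L\le\|W\|\le2L$ and $\operatorname{tr}W\le L(1+2/a)$. Hence, for $u\ge1$,
$$\mathbb P(\|\Delta_s\|\ge\theta u/2)\le n\exp(-as\theta^2u/36)\le n^{-100u}.$$
It follows that $\mathbb E(2\|\Delta_s\|/\theta)^q\le1+\int_1^\infty qu^{q-1}n^{-100u}du\le2$. The last claim is Markov's inequality. ∎

The next lemma controls test error at penalties too small for concentration.

**Lemma 5.** *Assume A1 and A2. For $g\in C^2[0,1]$, $m\le\infty$ and $\tau=1/(m\lambda)$,*
$$\Big(\mathbb E\big\langle x,\ g\big(\lambda(\hat\Sigma_m+\lambda)^{-1}\big)\hat\beta_{m,\lambda}\big\rangle^2\Big)^{1/2}\le C(1+\tau)\|g\|_{C^2}.$$
*In particular, $R(m,\lambda)\le C(1+\tau)^2$.*

*Proof.* For $m=\infty$, use (3). Otherwise take $m+1$ observations, with label vector $\mathbf y$. Put $z_i=\sqrt\tau\,x_i$ and
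$$S=\sum_iz_iz_i^\top,\qquad u=\sum_iy_iz_i,\qquad V=(I+S)^{-1},\qquad V_i=(I+S-z_iz_i^\top)^{-1}.$$
Let $h(v)=vg(v)$. The prediction at $x_i$ from the other $m$ observations is
$$f_i=z_i^\top h(V)u-y_i\,z_i^\top h(V_i)z_i+z_i^\top\big(h(V_i)-h(V)\big)u .$$
By exchangeability, it suffices to prove $\|f\|_2\le C(1+\tau)\|g\|_{C^2}\|\mathbf y\|_2$.

For bounded $\phi$, the matrix $(z_i^\top V\phi(V)z_l)_{i,l}$ has norm at most $\|\phi\|_\infty$, by the singular value decomposition. Therefore
$$\sum_i|z_i^\top V\phi(V)u|^2\le\|\phi\|_\infty^2\|\mathbf y\|_2^2. \tag{4}$$
This bounds the first term of $f$. The second term is at most $\tau\|g\|_\infty|y_i|$.

For the third, extend $h$ to a compactly supported function with comparable $C^2$ norm. Then $h(v)=\int\hat h(\xi)e^{\mathrm i\xi v}d\xi$, and $\int|\xi\hat h|\le C\|g\|_{C^2}$ by Plancherel and Cauchy–Schwarz. Since $V_i-V=V_iz_iz_i^\top V$, Duhamel's formula writes the third term as
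$$\int \mathrm i\xi\,\hat h(\xi)\int_0^1\big(z_i^\top e^{\mathrm i\xi tV_i}V_iz_i\big)\big(z_i^\top Ve^{\mathrm i\xi(1-t)V}u\big)\,dt\,d\xi .$$
The first bracket has modulus at most $\tau$. Minkowski's inequality and (4) finish the proof. ∎

### A.2 Proof of Lemma 1

The polynomial $Q$ has degree $D-1$, and $Q(0)=1$. Define
$$\Psi(w)=Q(w)^j\prod_{l=1}^k\frac{\kappa_l}{\kappa_l+w}.$$
The function $(1-\Psi(w))/w$ vanishes at infinity and has only simple poles, at the points $-\kappa_l$. Its residues there are $(1+\kappa_l)\mu_l$. Substituting $w=(\sigma+\lambda)/(\sigma+a)$ in its partial fraction expansion gives
$$\sum_l\frac{\mu_l}{\sigma+\nu_l}=\frac{1-\Psi(w)}{\sigma+\lambda},\qquad\sigma\ge0. \tag{5}$$

*Size of the weights.* We have $\nu_l\in[a/2,a]$ and $|Q(-\kappa_l)|^j\le T_D(5)^j\le10^k$. Also
$$\sum_l\prod_{l'\ne l}\frac{\kappa_{l'}}{|\kappa_{l'}-\kappa_l|}\le\sum_l\frac{(2k)^{k-1}}{(l-1)!\,(k-l)!}\le(4e)^k.$$
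Hence $M\le1+(40e)^k/2\le109^k$.

*Size of the error.* Put $v=\lambda/(\sigma+\lambda)$ and $\omega=r+(1-r)v\in[r,1]$, so that $w=r/\omega$. By (5),
$$\hat\beta_{m,\lambda}-\tilde\beta_m=g\big(\lambda(\hat\Sigma_m+\lambda)^{-1}\big)\hat\beta_{m,\lambda},\qquad g(v)=q(\omega)^jP(\omega),$$
where
$$q(\omega)=\frac{\omega\,(1-T_D(1-2r/\omega))}{2D^2r},\qquad P(\omega)=\prod_l\frac{\kappa_l}{\kappa_l+r/\omega}.$$
Note that $2\le D^2r\le6$ and $kr\le(j+1)Dr\le Cj$. On $[-1,1]$ we have $|T_D|\le1$, $|T_D'|\le D^2$ and $|T_D''|\le D^4$. These bounds give
$$|q|\le\frac\omega2,\quad |q'|\le\frac C\omega,\quad|q''|\le\frac C{\omega^3},\qquad |P|\le1,\quad|P'|\le\frac{Cj}{\omega^2},\quad|P''|\le\frac{Cj^2}{\omega^4}.$$
Thus $q^jP$ and its first two derivatives are bounded by $Cj^22^{-j}\omega^{j-4}$. Since $j\ge4$, we get $\|g\|_{C^2}\le Cj^22^{-j}$. Apply Lemma 5. ∎

### A.3 Proof of Lemma 2

Extend the quadratic polynomial $\mathcal R$ to complex vectors, and define
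$$\Phi(\zeta)=\mathcal R\Big(\sum_l\mu_l\big(\Sigma+\zeta(\hat\Sigma_s-\Sigma)+\nu_l\big)^{-1}\hat b_s\Big)=\sum_{i\ge0}\Phi_i\zeta^i .$$
Since $H^{1/2}(\Sigma+\nu_l)H^{1/2}\succeq I$, each inverse exists and has norm at most $4/a$ when $|\zeta|\|\Delta_s\|\le1/2$. On this disc,
$$|\Phi|\le F:=(1+4M\bar y/a)^2 .$$
Cauchy's estimate gives $|\Phi_i|\le F(2\|\Delta_s\|)^i$. We also have $\mathcal R(\tilde\beta_s)\le F$ for every sample. Consequently,
$$\Big|\mathcal R(\tilde\beta_s)-\sum_{i<k}\Phi_i\Big|\le3F(4\|\Delta_s\|)^k .$$
Indeed, if $\|\Delta_s\|\le1/4$, sum the tail of the series at $\zeta=1$. Otherwise bound each term on the left separately. By Cauchy–Schwarz and Lemma 4, the right side has expectation at most $CM^2n^2(4\theta)^k\le CM^2/n$.

It remains to identify $\sum_{i<k}\mathbb E\Phi_i$. By the Neumann series, $\Phi_i$ is a sum of a constant and of deterministic multilinear forms. Each form has $d\le i+2$ arguments, equal to $\hat\Sigma_s-\Sigma$ or $\hat b_s$, with $\hat b_s$ appearing at most twice.

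Expand these averages, and group the index tuples by their pattern of coincidences. The expectation of such a form is
$$\sum_{\mathcal B}s^{-d}\,s(s-1)\cdots(s-|\mathcal B|+1)\,e_{\mathcal B},$$
where $\mathcal B$ ranges over partitions of $\{1,\dots,d\}$ and $e_{\mathcal B}$ does not depend on $s$. This is a polynomial in $1/s$ of degree at most $d-1\le k$. Its constant term is the form evaluated at the population means, which covers $s=\infty$. ∎

### A.4 Proof of Lemma 3

By A2 and A3, $\mathbb E(y-\langle x,\tilde\beta_s\rangle)^4\le M^4n^{1-\varepsilon}$. The validation points are independent of $\tilde\beta_s$, so
$$\mathbb E\big(\hat\rho(s)-\mathcal R(\tilde\beta_s)\big)^2\le2M^4n^{-\varepsilon}.$$
It remains to bound the variance of $\mathcal R(\tilde\beta_s)$.

Delete the last training point, which we now call $(x,y)$, while keeping the normalization $1/s$. Denote the resulting quantities by $\hat\Sigma^-$ and $\hat b^-$, and put
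$$G_l=(\hat\Sigma^-+\nu_l)^{-1},\qquad\beta_l^-=G_l\hat b^-,\qquad\beta^-=\sum_l\mu_l\beta_l^-,\qquad e_l=y-\langle x,\beta_l^-\rangle .$$
Here $\beta_l^-$ is the ridge fit to $s-1$ points with penalty $s\nu_l/(s-1)$. Thus $\|e_l\|_{L^4}\le2n^{(1-\varepsilon)/4}$ by A3.

Let $\gamma=\Sigma\beta^--b$. The Sherman–Morrison formula gives
$$\delta:=\tilde\beta_s-\beta^-=\sum_l\frac{\mu_le_l\,G_lx}{s+x^\top G_lx},\qquad \mathcal R(\tilde\beta_s)-\mathcal R(\beta^-)=2\langle\gamma,\delta\rangle+\|\Sigma^{1/2}\delta\|^2 .$$

Let $\mathcal G=\{\|\Delta_{s-1}\|\le1/2\}$, an event independent of $(x,y)$. On $\mathcal G$ we have $G_l\preceq4H$. Cauchy–Schwarz and the argument for (3) then give
$$\|H^{1/2}\gamma\|\le\mathcal R(\beta^-)^{1/2}\le1+2M\bar y_-,$$
where $\bar y_-$ is $\bar y$ computed from the first $s-1$ labels.

Write $\langle\gamma,G_lx\rangle=\langle v_l,\tilde x\rangle$ with $v_l=H^{-1/2}G_l\gamma$. The vector $v_l$ is independent of $x$, and $\|v_l\|\le4(1+2M\bar y_-)$ on $\mathcal G$. For fixed $v$, we have $\mathbb E\langle v,\tilde x\rangle^4\le n\|v\|^4$. Hence
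$$\|1_{\mathcal G}\langle\gamma,G_lx\rangle\|_{L^4}\le CMn^{1/4},\qquad 1_{\mathcal G}\|\Sigma^{1/2}G_lx\|\le4\sqrt n .$$
Hölder's and Minkowski's inequalities yield
$$\|1_{\mathcal G}\langle\gamma,\delta\rangle\|_{L^2}\le CM^2n^{-1/2-\varepsilon/4},\qquad \big\|1_{\mathcal G}\|\Sigma^{1/2}\delta\|^2\big\|_{L^2}\le CM^2n^{-1/2-\varepsilon/2}.$$

Both $\mathcal R(\tilde\beta_s)$ and $\mathcal R(\beta^-)$ are always at most $CM^2n(1+\bar y^2)$. By A2 and Lemma 4, the complement of $\mathcal G$ therefore contributes at most $CM^4n^{-23}$ to their mean squared difference. The Efron–Stein inequality now gives
$$\operatorname{Var}\mathcal R(\tilde\beta_s)\le s\,\mathbb E\big(\mathcal R(\tilde\beta_s)-\mathcal R(\beta^-)\big)^2\le CM^4n^{-\varepsilon/2}.\qquad∎$$

### A.5 Proof of Theorem 1

The nodes satisfy $s_i\in[n/4,n/2]$ and $|1/s_i-1/s_l|\ge|i-l|/(2kn)$. For $m\ge n$ we have $|1/m-1/s_l|\le4/n$. So the $i$th Lagrange weight at $1/m$ is at most $(8k)^k/(i!\,(k-i)!)$ in modulus, uniformly in $m$. These bounds sum to at most $(16e)^k\le44^k$.

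Interpolation reproduces $\pi$ exactly. Lemmas 2 and 3 therefore give, for any combination (1),
$$\mathbb E\sup_{m\ge n}|\hat\pi(1/m)-\rho(m)|\le C\,44^kM^2n^{-\varepsilon/4}. \tag{6}$$
Our choice of $k$ ensures $(44\cdot109^2)^k\le n^{\varepsilon/8}$. Thus (6) is at most $Cn^{-\varepsilon/8}$ when $M\le109^k$.

If $\lambda\ge a$, then $\rho(m)=R(m,\lambda)$ and the proof is complete. Otherwise,
$$j\ge k\sqrt r/3-1\ge c\sqrt{n\lambda\log n}-1 .$$
If $j<4$, then $n\lambda\log n$ is bounded, and the claim follows from the bound on $R(m,\lambda)$ in Lemma 5. If $j\ge4$, Lemmas 1 and 5 give
$$|\rho(m)-R(m,\lambda)|\le C\Big(1+\frac1{m\lambda}\Big)^2j^22^{-j}.$$
Combine this with (6). ∎

### A.6 Proof of Theorem 2

**Step 1: reduction to species sampling.** Let $y=1$, and let $x$ be the $i$th vector of an orthonormal basis with probability $p_i$. All ridge predictions lie in $[0,1]$, so A1–A3 hold. They still hold if $x$ is multiplied by $\sigma\le1$, which has the effect of replacing $\lambda$ by $\lambda/\sigma^2$.

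We may therefore increase $\lambda$ to $\max\{\lambda,1/m,1/(n\log n)\}$. For this new value, set
$$L=n\lambda\log n,\qquad T=\min(m\lambda,\sqrt L),\qquad \Lambda=L/T.$$
Then $1\le T\le\Lambda\le\Gamma$, where $\Gamma$ keeps its original value.

The learning curve is $R(m,\lambda)=\sum_ip_i\varphi(p_i)$. Here, with $N\sim\mathrm{Bin}(m,p)$ and $\alpha_t=1-e^{-t/(m\lambda)}$,
$$\varphi(p)=\mathbb E\Big(\frac{m\lambda}{m\lambda+N}\Big)^2=\int_0^\infty te^{-t}(1-\alpha_tp)^m\,dt .$$
For $m=\infty$, replace $(1-\alpha_tp)^m$ by its limit $e^{-tp/\lambda}$; the estimates below pass to this limit. The identity $p\frac d{dp}\mathbb Ef(N)=\mathbb E\,N(f(N)-f(N-1))$ and the bound $m\lambda\ge1$ give $|p\varphi'(p)|\le2$. So $p\mapsto p\varphi(p)$ is $3$-Lipschitz.

**Step 2: $\varphi$ is far from polynomials.** Let $K=\lceil100\log n\rceil$, $w=(\log n)/n$ and $I=[\lambda,\lambda+w]$. The hypothesis on $\Gamma$ gives $\lambda\le w$. Let $q$ be a best uniform approximation to $\varphi$ on $I$ of degree at most $K$, with error $\eta\le1$. We claim that $\eta\ge e^{-C\Lambda}$.

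Let $\nabla^J$ be the $J$th forward difference at $\lambda$, with step $h=\lambda/T$ and $J=\lceil C_1\Lambda\rceil$. Here $C_1\ge1$ is an absolute constant chosen below. If $c$ in the theorem is small enough, then $Jh=J\Lambda/(n\log n)\le w$ and $J\le m/2$.

For every $t$, the quantity $(-1)^J\nabla^J(1-\alpha_tp)^m$ is nonnegative. For $t\in[T,2T]$, we have $m\alpha_th\in[0.4,2]$. For such $t$, the mean value theorem bounds this quantity below by
$$(m\alpha_th/2)^J\exp\big(-2m\alpha_t(\lambda+Jh)\big)\ge5^{-J}e^{-4T-4J}.$$
Integrating over $t\in[T,2T]$ gives $|\nabla^J\varphi|\ge e^{-6T-6J}\ge e^{-12J}$.

V. Markov's inequality implies that a polynomial $f$ of degree at most $K$ satisfies $\|f^{(J)}\|_\infty\le K^{2J}\|f\|_\infty/J!$ on $[-1,1]$. Since $|q|\le2$ on $I$,
$$|\nabla^Jq|\le\frac{2\,(2hK^2/w)^J}{J!}\le2\Big(\frac{C\Lambda}J\Big)^J\le\frac{e^{-12J}}2$$
when $C_1$ is large. Finally $|\nabla^J(\varphi-q)|\le2^J\eta$, which proves the claim. Decreasing $c$ if needed, we may also assume $\eta\ge n^{-1/4}$.

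**Step 3: two priors.** We follow Wu and Yang (2019). By Hahn–Banach duality, there are $I$-valued variables $W_0,W_1$ with equal moments through order $K$ and $\mathbb E\varphi(W_1)-\mathbb E\varphi(W_0)=2\eta$.

For $\iota\in\{0,1\}$, let $U$ have law $(\lambda/u)\,\mathbb P(W_\iota\in du)$ on $I$, with the remaining mass at $0$. The moments of $U$ through order $K+1$ do not depend on $\iota$. Moreover, $\mathbb EU=\lambda$ and $\mathbb E\,U\varphi(U)=\lambda\,\mathbb E\varphi(W_\iota)$.

Draw $d=\lfloor1/\lambda\rfloor$ independent copies of $U$, and put $S=\sum U_i$ and $p_i=U_i/S$, choosing $p$ arbitrarily if $S=0$. Both $S$ and $\sum U_i\varphi(U_i)$ have variance at most $2w$. By the Lipschitz bound of Step 1,
$$R(m,\lambda)=d\lambda\,\mathbb E\varphi(W_\iota)+O_{\mathbb P}(\sqrt w).$$
The two centers differ by at least $\eta$, while $\sqrt w=o(\eta)$.

**Step 4: the priors cannot be distinguished.** Given the $U_i$, observe independent counts $N_i\sim\mathrm{Poisson}(4nU_i)$. With probability $1-o(1)$ their total is at least $n$. Random subsampling then produces $n$ i.i.d. draws from $p$.

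We have $4nU_i\le8\log n$. Expand the Poisson probabilities in powers of the mean and cancel the matched moments. The total variation distance between the two laws of $(N_i)$ is then at most
$$d\sum_{l>K}\frac{(16\log n)^l}{l!}\le d\,2^{-K}=o(1),$$
because $d\le n\log n$.

Suppose an estimator had error below $\eta/4$ with probability at least $2/3$ under every law. It would identify $\iota$ with probability at least $2/3-o(1)$ under each prior, which is impossible. Hence $\mathfrak M_n(m,\lambda)\ge\eta/12\ge e^{-C\Gamma}$. ∎

### A.7 Proof of Corollary 2

Put $\lambda=1/t_n$, so that $m_n\lambda\ge1$ and $n\lambda\log n\to\infty$. Gradient flow has the form in Lemma 5 with
$$g(v)=\frac{1-e^{1-1/v}}{1-v},$$
which extends smoothly to $[0,1]$. The function $v\mapsto1/(1+uv)$ corresponds in the same way to $\hat\beta_{m,(1+u)\lambda}$.

The functions $1/(1+uv)$, $u\in[0,1]$, span a dense subspace of $C^2[0,1]$, since differentiation at $u=0$ produces every monomial. Fix $\eta>0$. By Lemma 5, a fixed finite combination of ridge estimators with penalties in $[\lambda,2\lambda]$ approximates the predictions of gradient flow within $\eta$ in $L^2$.

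Replace each of these estimators by its surrogate. By Lemma 1, the predictions change by $o(1)$ in $L^2$. The result has the form (1) with $M\le C_\eta109^k$, so (6) shows that its risk is estimable. The total error is at most $C\eta+o(1)$, and $\eta$ is arbitrary. ∎

### A.8 Proof of Corollary 3

Define
$$\mathcal V(\lambda)=\min_\beta\{\mathcal R(\beta)+\lambda\|\beta\|^2\}=\mathbb Ey^2-\langle b,(\Sigma+\lambda)^{-1}b\rangle .$$
This function is nondecreasing and takes values in $[0,1]$. By (3), $\lambda^2|\mathcal V''(\lambda)|\le2$. Differentiation and integration give
$$R(\infty,\lambda)=\mathcal V(\lambda)-\lambda\mathcal V'(\lambda),\qquad \mathcal V(\lambda)=\int_\lambda^\infty R(\infty,\nu)\,\frac{\lambda\,d\nu}{\nu^2}. \tag{7}$$

*Sufficiency.* By (7) and Theorem 1, $\mathcal V(\lambda_n)$ is estimable whenever $n\lambda_n\log n\to\infty$. Lagrange duality gives
$$\mathrm{OPT}(B)=\sup_{0<\lambda\le B^{-2}}\{\mathcal V(\lambda)-\lambda B^2\}.$$
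Restricting $\lambda$ to $\{i/(JB^2):1\le i\le J\}$ loses at most $1/J$. If $B^2=o(n\log n)$, all these values of $\mathcal V$ are estimable for each fixed $J$. Hence so is $\mathrm{OPT}(B)$.

*Necessity.* Suppose that $\mathrm{OPT}(B)$ is estimable and that $(n\log n)/B^2$ is bounded along a subsequence. Work on the rescaled species laws of Appendix A.6. Rescaling $x$ shows that $\mathrm{OPT}(B')$ is estimable on them for every $B'\le B$. For $\lambda\in[B^{-2},2B^{-2}]$,
$$\mathcal V(\lambda)=\min_{B'\le B}\{\mathrm{OPT}(B')+\lambda B'^2\}.$$
A finite grid in $B'^2/B^2$ therefore makes $\mathcal V(\lambda)$ estimable on these laws. Finite differences, the bound on $\mathcal V''$ and (7) then do the same for $R(\infty,B^{-2})$. This contradicts the lower bound of Appendix A.6, which used only these laws. ∎

## B Miscellaneous Details

### B.1 Laws satisfying A3

Let $\nu\ge(\log n)/n$ and $s\ge n/5$. By (3), $\|\hat\beta_{s,\nu}\|^2\le\bar y^2/\nu$. On the event $\|\Delta_s\|\le1/2$ we have $\Sigma\preceq2A(\hat\Sigma_s+\nu)$, and so $\|\Sigma^{1/2}\hat\beta_{s,\nu}\|^2\le2A\bar y^2$. The complementary event contributes $o(1)$ to the fourth moment, by Lemma 4.

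Thus A1 and A2 alone give $\mathbb E\langle x,\hat\beta_{s,\nu}\rangle^4\le Cn/\log n\le n$. The moment equivalence in Remark 1 improves this to $Cn^{1-2\varepsilon}\le n^{1-\varepsilon}$. Species sampling was treated in Appendix A.6.

### B.2 A3 cannot be dropped

We use a rare point of high leverage, as in Shamir (2015). For $q\in\{0,1\}$, let $(x,y)=(1,0)$ with probability $q/n$, and $(x,y)=(n^{-1/2},1)$ otherwise.

If the sample contains $N=O(1)$ rare points, then $\hat\beta_{n,1/n}=(1+o(1))\sqrt n/(2+N)$. By dominated convergence,
$$R(n,1/n)\to\mathbb E\,\frac{(1+N)^2+q}{(2+N)^2},\qquad N\sim\mathrm{Poisson}(q).$$
This limit is $1/4$ for $q=0$ and at least $1/2$ for $q=1$. Yet under $q=1$, the sample coincides with the $q=0$ sample with probability tending to $1/e$. No estimator is therefore consistent under both laws.
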